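\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\mathbb{Z}_{(p)}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\med}{\medskip}

\title[Exponential growth of closed geodesics]{Exponential growth of closed geodesics on manifolds with infinite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed manifold with virtually nilpotent fundamental group. We prove that if the universal cover of $M$ is not rationally elliptic, then for every bumpy Riemannian metric the number of contractible closed geodesics grows exponentially with the length. For finite fundamental groups this follows from a theorem of Gromov and the recent proof of Vigu\'e-Poirrier's conjecture. Our subject is the infinite case, in which the homology of the universal cover may be infinite dimensional. It follows that when the fundamental group is linear or virtually solvable, generic exponential growth can fail only if the group is virtually nilpotent and the universal cover is rationally elliptic. We also give a criterion for exponential growth that is valid for every infinite fundamental group, and apply it to connected sums.
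\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed, connected Riemannian manifold, with universal cover $X$ and fundamental group $\pi$. Two closed geodesics are geometrically distinct if their images differ. Let $N(T)$ be the number of geometrically distinct, nonconstant closed geodesics of length at most $T$, and let $N_0(T)$ be the corresponding number of contractible ones. The metric is \emph{bumpy} if all its closed geodesics are nondegenerate. This is a generic condition \cite{anosov}, and it makes these numbers finite. We say that a function $f$ \emph{grows exponentially} if
$$
\liminf_{T \to \infty} \frac{1}{T} \log f(T) > 0 .
$$

The problem of deciding on which manifolds $N(T)$ grows exponentially for every bumpy metric goes back to Gromov \cite{gromov}. For simply connected $M$ he bounded $N(T)$ from below in terms of the Betti numbers of the free loop space $LM$; see also \cite{bz}. Call $X$ \emph{rationally elliptic} if $\pi_*(X) \otimes \bq$ is finite dimensional. Vigu\'e-Poirrier \cite{vigue} conjectured that the rational homology of $LM$ grows exponentially when $M$ is simply connected and not rationally elliptic, and this has now been proved \cite{growth}. So when $\pi$ is finite, exponential growth can fail only if $X$ is rationally elliptic.

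When $\pi$ is infinite one can minimize length in each free homotopy class. This gives exponential growth if $\pi$ has exponentially many conjugacy classes, but it gives at most polynomial growth if $\pi$ is virtually nilpotent. The estimates of Bangert and Hingston \cite{bh} and of Ballmann \cite{ballmann} for such groups hold for all metrics, but they too are at most polynomial. The closest earlier result that we know is due to Paternain and Petean \cite{ppsum}. They proved that $N_0(T)$ grows exponentially for bumpy metrics on $M_1 \# M_2$, provided that $\pi_1(M_1)$ has a subgroup of finite index at least $3$, and that $M_2$ is simply connected and not a homotopy sphere.

Our main result is that for every virtually nilpotent group the answer is the same as for finite groups.

\med
\begin{theorem}\label{main}
Let $M$ be a closed manifold whose fundamental group is virtually nilpotent. Suppose that the universal cover $X$ is not rationally elliptic, or that $H_*(X;\fp)$ is infinite dimensional for some prime $p$. Then $N_0(T)$ grows exponentially for every bumpy metric on $M$.
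\end{theorem}

\med
Together with the theorems on conjugacy growth in \cite{bc, bclm}, this gives the following answer to Gromov's problem.

\med
\begin{corollary}\label{linear}
Let $M$ be a closed manifold whose fundamental group is virtually solvable, or linear over some field. Then $N(T)$ grows exponentially for every bumpy metric on $M$, except possibly when $\pi$ is virtually nilpotent and $X$ is rationally elliptic.
\end{corollary}

\med
\noindent {\bf Remarks. 1.} Theorem \ref{main} applies to every bundle over a nilmanifold whose fiber is closed, simply connected and not rationally elliptic, whatever the monodromy. It also applies whenever $\pi$ is infinite and virtually nilpotent and $\chi(M) \neq 0$. Indeed a finite cover of $M$ maps to a nilmanifold of positive dimension with homotopy fiber $X$, so $\chi(M) = 0$ if $H_*(X;\bq)$ is finite dimensional.

\noindent {\bf 2.} The exceptional manifolds in Corollary \ref{linear} include spheres, nilmanifolds and their products, and we make no claim about them. The same condition on $X$ appears in the conjecture of Paternain and Petean on metrics of zero topological entropy \cite{ppzero}.

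\med
There are two obstacles to extending Gromov's argument to infinite $\pi$. First, the homology of $LX$ can be infinite dimensional in a single degree, and then the degree of a class says nothing about the length of the loops needed to represent it. Second, a contractible closed geodesic has infinitely many lifts to $X$, so the dimension of the homology of $LX$ gives no bound on $N_0(T)$. We meet the first by constructing exponentially many explicit cycles of short loops. We meet the second by working in characteristic $p$, where the classes that we need remain independent on a finite cover of $M$ whose degree is only polynomial in $T$.

The same cycles can be used with no hypothesis on the group, provided that they are detected by cohomology with compact support. A homology class is called spherical if it is the image of the fundamental class of a sphere.

\med
\begin{theorem}\label{compact}
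Let $M$ be a closed manifold with infinite fundamental group, and let $\bff$ be $\bq$ or $\fp$. Suppose that for some $j \geq 2$ there are a spherical class $v \in H_j(X;\bff)$ and a class $u \in H^j_c(X;\bff)$ with $\langle u, v \rangle \neq 0$. If $\bff = \fp$, suppose also that $\langle u, gv \rangle = 0$ for all $g \neq 1$ in $\pi$. Then $N_0(T)$ grows exponentially for every bumpy metric on $M$.
\end{theorem}

\med
For example, this covers every closed $4$-manifold with infinite fundamental group whose universal cover has a nonzero intersection form. It also completes the results on connected sums in \cite{ppsum} and \cite{rt} as follows.

\med
\begin{corollary}\label{sums}
Let $M = M_1 \# M_2$ be a closed manifold of dimension at least $3$ with infinite fundamental group, where neither summand is a homotopy sphere. Then $N(T)$ grows exponentially for every bumpy metric on $M$, except possibly when both summands are doubly covered by homotopy spheres.
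\end{corollary}

\med
\noindent {\bf Remark.} We do not know whether Theorem \ref{main} holds for arbitrary fundamental groups.

\med
Section 1 contains the Morse theory that we use, and the construction of the short cycles. In section 2 we construct the finite covers and prove Theorem \ref{main} and Corollary \ref{linear}. Theorem \ref{compact} and Corollary \ref{sums} are proved in section 3.

\section{Morse theory and a family of short cycles}

In this section we reduce the counting of geodesics to the counting of cells, and then build the cycles that will force many cells to exist. Throughout, the metric on $M$ is bumpy, and covers of $M$ carry the lifted metric.

For a Riemannian manifold $Y$, let $LY$ be the Hilbert manifold of $H^1$ maps $S^1 = \br/\bz \to Y$. It is homotopy equivalent to the space of continuous loops. Put
$$
L^TY = \Big\{ \gamma \in LY : \int_0^1 |\dot\gamma|^2 \, dt \leq T^2 \Big\} .
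$$
A closed geodesic lies in $L^TY$ exactly when its length is at most $T$. For a subgroup $\Gamma \subset \pi$, the map $LX \to LX/\Gamma$ is a regular covering, and $LX/\Gamma$ is the space of contractible loops in $X/\Gamma$.

\med
\begin{lemma}\label{morse}
There is a constant $C_0$ such that for every $T > 0$, the space $L^TX/\pi$ is homotopy equivalent to a CW complex with at most
$$
\nu(T) = C_0 \big( 1 + T N_0(T) \big)
$$
cells.
\end{lemma}

\begin{proof}
We apply Morse--Bott theory to the energy on $LX/\pi$, as in \cite{kling}. The sublevel set is obtained, up to homotopy, from the manifold $M$ of constant loops by attaching the negative disk bundle of each critical circle along its boundary. Each such bundle contributes two cells. Let $\ell$ be the length of a shortest nonconstant closed geodesic. The critical circles with a given image are the iterates of one prime geodesic and of its reverse, so at most $2T/\ell$ of them have length at most $T$.
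\end{proof}

In particular, for every field $\bff$ and every subgroup $\Gamma \subset \pi$ of finite index,
\begin{equation}\label{count}
\dim H_*(L^TX/\Gamma; \bff) \leq [\pi : \Gamma] \cdot \nu(T) .
\end{equation}
Since $N_0$ is nondecreasing, it grows exponentially as soon as $k \mapsto \nu(Ck)$ does, where $C$ is a constant and $k$ runs through the positive integers. This is what we will prove in each case.

\med
Fix a field of coefficients $\bff$, an integer $j \geq 2$ and a point $x \in X$. Let $e : S^1 \times LX \to X$ be the evaluation map. Define
$$
\tau : H^j(X) \to H^{j-1}(LX), \qquad \langle \tau u, z \rangle = \langle u, e_*([S^1] \times z) \rangle .
$$
This makes sense for any space in place of $X$, and it is natural. If $b \in H_{j-1}(\Omega_x X)$ is a class of loops based at $x$, then $\sigma(b) = e_*([S^1] \times b) \in H_j(X)$ is its homology suspension. Every spherical class is of this form.

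Products of classes such as $\tau u$ are a standard source of cohomology of the free loop space; compare \cite{vs}. We will evaluate them on families of loops that travel along a path in $X$ and make detours through translates of $b$. The count is the one that gives the lamplighter group its exponential growth: the length is linear in the number of possible stops, and the number of ways to choose the stops is exponential.

\med
\begin{lemma}\label{cycles}
Let $v = \sigma(b) \in H_j(X)$, and let $g_1, g_2, \ldots$ be a sequence in $\pi$ for which the distances $d(g_i x, g_{i+1}x)$ are bounded. Then there is a constant $C$ with the following property. For every $k \geq 1$ and every subset $A = \{a_1 < \cdots < a_k\}$ of $\{1, \ldots, 2k\}$, there is a class $z_A \in H_{k(j-1)}(L^{Ck}X)$ such that for all $u_1, \ldots, u_k \in H^j(X)$,
\begin{equation}\label{pairing}
\langle \tau u_1 \cup \cdots \cup \tau u_k, \, z_A \rangle
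= \sum_{s \in \Sigma_k} \sgn(s)^{j-1} \prod_{i=1}^k \langle u_i, \, g_{a_{s(i)}} v \rangle .
\end{equation}
\end{lemma}

\begin{proof}
Choose a finite complex $B$, a map $\phi : B \to \Omega_x X$ and a class $\beta \in H_{j-1}(B)$ with $\phi_*\beta = b$. Let $c_i : [0,1] \to X$ be a minimal geodesic from $g_i x$ to $g_{i+1}x$. There is a number $R$ such that all the paths $c_i$ and all the loops $\phi(y)$ have energy at most $R^2$.

Define $\Phi_A : B^k \to LX$ as follows. The loop $\Phi_A(y_1, \ldots, y_k)$ runs from $g_1 x$ to $g_{2k}x$ along $c_1, \ldots, c_{2k-1}$, pausing at the $a_l$-th point $g_{a_l}x$ to traverse $g_{a_l}\phi(y_l)$, for $l = 1, \ldots, k$. It then returns along the reverses of $c_{2k-1}, \ldots, c_1$. There are $5k-2$ pieces, and we allot equal time to each. The energy is then at most $(5kR)^2$, so $\Phi_A$ takes values in $L^{Ck}X$ with $C = 5R$.

Let $\Sigma B_+ = (S^1 \times B)/(\{0\} \times B)$, and let $Y$ be an interval with $k$ copies of $\Sigma B_+$ attached at their base points. The adjoint $S^1 \times B^k \to X$ of $\Phi_A$ factors through $Y$. The retractions of $Y$ onto these copies identify $H^j(Y)$ with a sum of $k$ copies of $H^j(\Sigma B_+)$. The composite of $S^1 \times B^k \to Y$ with the $l$-th retraction is induced by a map of degree one on $S^1$ and the $l$-th projection $p_l : B^k \to B$. Therefore
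$$
\Phi_A^*(\tau u) = \sum_{l=1}^k p_l^* \alpha_l(u), \qquad \text{where } \alpha_l(u) = (g_{a_l}\phi)^* \tau u ,
$$
and $\langle \alpha_l(u), \beta \rangle = \langle u, g_{a_l} v \rangle$.

Now multiply these sums for $u = u_1, \ldots, u_k$ and evaluate on $\beta \times \cdots \times \beta$. Since $\beta$ has positive degree, a term can contribute only if it involves each projection exactly once. Reordering the factors gives the right side of (\ref{pairing}), up to a sign that depends only on $j$ and $k$. We take $z_A = \pm (\Phi_A)_*(\beta \times \cdots \times \beta)$ accordingly.
\end{proof}

\section{Finite covers of polynomial degree: The proof of Theorem \ref{main}}

In this section we show that mod $p$ cohomology classes descend to finite covers of controlled degree, and use this to prove Theorem \ref{main}. We begin by recalling three theorems of P. Hall \cite{hall1, hall2}; see also \cite[Chapter 4]{lr}.

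\med
\begin{theorem}\label{hall}
Let $\Gamma$ be a finitely generated nilpotent group.
\begin{enumerate}
\item The ring $\bz\Gamma$ is Noetherian.
\item For every prime $p$, every simple $\fp\Gamma$-module is finite.
\item Every finitely generated $\bz\Gamma$-module $H$ contains a free abelian subgroup $E$ such that $H/E$ is a torsion group with $p$-torsion for only finitely many primes $p$.
\end{enumerate}
\end{theorem}

\med
For a group $\Gamma$, let $\Gamma^{(m)}$ denote the subgroup generated by the $m$-th powers. It is characteristic. If $\Gamma$ has a subnormal series with $d$ cyclic factors, then $[\Gamma : \Gamma^{(m)}] \leq m^d$. The next lemma is a quantitative relative of the fact that finitely generated nilpotent groups are good in the sense of Serre.

\med
\begin{lemma}\label{descent}
Let $\Gamma$ be a finitely generated, torsion free nilpotent group, and let $p$ be a prime. There is a constant $D$, depending only on $\Gamma$ and $p$, with the following property. Let $Z \to Z/\Gamma$ be a regular covering with group $\Gamma$, and let $S \subset H^q(Z;\fp)$ be a subspace. Suppose that $\Gamma^{(m)}$ fixes every element of $S$, and acts trivially on $H^i(Z;\fp)$ for $i < q$. Then there is a subgroup $\Gamma' \subset \Gamma$ of index at most $Dm^D$ such that $S$ lies in the image of
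$$
H^q(Z/\Gamma';\fp) \to H^q(Z;\fp) .
$$
\end{lemma}

\begin{proof}
All coefficients are in $\fp$. Choose a central series $1 = \Gamma_0 \subset \cdots \subset \Gamma_d = \Gamma$ with infinite cyclic factors. We will find multiples $m_0, \ldots, m_d$ of $m$ such that $S$ is pulled back from $Z/\Gamma_i^{(m_i)}$. Take $m_0 = m$.

Suppose that $m_{i-1}$ has been found. Put $\Delta = \Gamma_{i-1}^{(m_{i-1})}$, which is normal in $\Gamma$ and contained in $\Gamma^{(m)}$. Let $\tilde S \subset H^q(Z/\Delta)$ be the inverse image of $S$; it maps onto $S$. The group $\Gamma$ acts on the Cartan--Leray spectral sequence
$$
E_2^{a,b} = H^a(\Delta; H^b(Z)) \Longrightarrow H^{a+b}(Z/\Delta) .
$$
For $b < q$ we have $E_2^{a,b} = \operatorname{Hom}(H_a(\Delta), H^b(Z))$. The classifying space of $\Delta$ is an iterated circle bundle of dimension at most $d$. So $H_*(\Delta)$ has dimension at most $2^d$, and $E_2^{a,b} = 0$ for $a > d$.

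Let $c$ be the order of $GL(2^d, \fp)$, let $g \in \Gamma_i$ generate $\Gamma_i/\Gamma_{i-1}$, and put $h = g^{cm}$. Then $h$ acts trivially on $E_2^{a,b}$ for $b < q$. The kernel of $\tilde S \to S$ is filtered with quotients $E_\infty^{a,q-a}$, $1 \leq a \leq d$, and $h$ acts trivially on these and on $S$. Hence $(h-1)^{d+1} = 0$ on $\tilde S$. Since $p^d \geq d+1$, the element $t = h^{p^d}$ satisfies
$$
t - 1 = (h-1)^{p^d} = 0 \quad \text{on } \tilde S .
$$
The covering $Z/\Delta \to Z/\langle \Delta, t \rangle$ is infinite cyclic, so by the Wang sequence $\tilde S$ is pulled back from $Z/\langle \Delta, t \rangle$.

Let $m_i$ be the index of $\langle \Delta, t \rangle$ in $\Gamma_i$. It is a multiple of $m$, and
\begin{equation}\label{recursion}
m_i = c \, p^d \, m \, [\Gamma_{i-1} : \Delta] \leq c \, p^d \, m \, m_{i-1}^d .
\end{equation}
A subgroup of a nilpotent group is subnormal, so if it has index $n$ it contains all $n$-th powers. Thus $\Gamma_i^{(m_i)} \subset \langle \Delta, t \rangle$, which completes the induction. We take $\Gamma' = \Gamma^{(m_d)}$. Its index is at most $m_d^d$, and by (\ref{recursion}) this is bounded by a polynomial in $m$ that depends only on $d$ and $p$.
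\end{proof}

To apply this lemma when $H_j(X;\fp)$ is infinite, we need large quotients of this module on which $\Gamma$ acts with small exponent. We find them by the usual device of passing to a just infinite quotient, as in \cite{rw}.

\med
\begin{lemma}\label{modules}
Let $\Gamma$ be a finitely generated nilpotent group, let $H$ be an infinite, finitely generated $\fp\Gamma$-module, and let $H' \subset H$ be a subspace of finite codimension. Then there are $v \in H'$, $w \in \Gamma$ and a constant $C$ with the following property. For every $k \geq 1$ there are a positive integer $m \leq Ck$ and a quotient module $U$ of $H$ such that $\Gamma^{(m)}$ acts trivially on $U$, and the images of
$$
wv, \ w^2v, \ \ldots, \ w^{2k}v
$$
in $U$ are linearly independent.
\end{lemma}

\begin{proof}
By Theorem \ref{hall}(1), $H$ has a submodule that is maximal among those of infinite index. Let $V$ be the quotient. Every nonzero submodule of $V$ has finite index, and so is infinite.

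The image of $\Gamma$ in $\operatorname{Aut}(V)$ is infinite, because $V$ is infinite and finitely generated. Being a finitely generated nilpotent group, this image has a central element $z$ of infinite order. The module $V$ has a simple quotient, which is finite by Theorem \ref{hall}(2). Replacing $z$ by a power, we may assume that it acts trivially on this quotient. Then $f = z - 1$ is a nonzero endomorphism of the module $V$ which is not surjective. It is injective, since otherwise $fV$ would be a nonzero finite submodule.

It follows that the modules $f^iV/f^{i+1}V$ are all isomorphic to $V/fV$, which is finite and nonzero. The submodule $\bigcap_i f^iV$ therefore has infinite index, and so is zero.

Since $V$ is infinite, some $v \in H'$ has a nonzero image $\bar v \in V$. Say that $\bar v$ lies in $f^cV$ but not in $f^{c+1}V$. As $f$ is injective, $f^i \bar v$ lies in $f^{c+i}V$ but not in $f^{c+i+1}V$. So $\bar v, f\bar v, \ldots, f^{2k-1}\bar v$ are linearly independent in
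$$
U = V/f^{c+2k}V .
$$
They span the same space as $\bar v, z\bar v, \ldots, z^{2k-1}\bar v$. Applying $z$, we obtain the required independence for any $w \in \Gamma$ that maps to $z$.

Finally let $n$ be the order of the group of linear automorphisms of $V/fV$, and let $p^s$ be the least power of $p$ with $p^s \geq c + 2k$. For every $g \in \Gamma$, the element $g^n$ acts trivially on each $f^iV/f^{i+1}V$. Hence $g^{np^s} - 1 = (g^n-1)^{p^s}$ vanishes on $U$. We take $m = np^s \leq np(c+2k)$.
\end{proof}

When $H_*(X;\fp)$ is finite dimensional we will instead use two known results about simply connected spaces.

\med
\begin{theorem}\label{known}
\ 
\begin{enumerate}
\item Let $P$ be a closed, simply connected Riemannian manifold. There is a constant $C$ such that $H_i(L^{Ci}P;\bff) \to H_i(LP;\bff)$ is surjective for every $i \geq 1$ and every field $\bff$.
\item Let $K$ be a finite, simply connected CW complex with $\pi_*(K) \otimes \bq$ infinite dimensional. Then $\sum_{i \leq k} \dim H_i(LK;\bq)$ grows exponentially in $k$.
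\end{enumerate}
\end{theorem}

\med
Part (1) is Gromov's theorem \cite{gromov}; see also \cite{bz}. Part (2) is the case of finite complexes of the conjecture of Vigu\'e-Poirrier. More precisely, it is shown in \cite{growth} that this sum agrees with the corresponding sum for the based loop space up to a subexponential factor, and the latter grows exponentially by \cite[\S 33]{fht}.

\med
\begin{proof}[Proof of Theorem \ref{main}]
Choose a torsion free nilpotent subgroup $\Gamma \subset \pi$ of finite index. The manifold $X/\Gamma$ is closed, so by Theorem \ref{hall}(1) the homology of $X$, with coefficients in $\bz$ or $\fp$, is a finitely generated $\bz\Gamma$-module. There are two cases.

\med
\noindent {\bf Case 1.} \emph{$H_*(X;\fp)$ is infinite dimensional for some prime $p$.}

Take coefficients in $\fp$. Since $X$ is finite dimensional, there is a least $j$ for which $H_j(X)$ is infinite, and $j \geq 2$.

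We first check that the image $H'$ of $\sigma : H_{j-1}(\Omega_x X) \to H_j(X)$ has finite codimension. Consider the Serre spectral sequence of the path fibration. By induction on $i$, it shows that $H_i(\Omega_x X)$ is finite for $i \leq j-2$. The subspace $H'$ is $E^j_{j,0}$, and is obtained from $H_j(X)$ by passing successively to the kernels of $d^2, \ldots, d^{j-1}$. The target of $d^r$ is a subquotient of $H_{j-r}(X) \otimes H_{r-1}(\Omega_x X)$, which is finite for $2 \leq r \leq j-1$. This proves the claim.

Apply Lemma \ref{modules} to $H' \subset H_j(X)$ to obtain $v$ and $w$. The sequence $g_i = w^i$ satisfies $d(g_i x, g_{i+1}x) = d(x, wx)$, so Lemma \ref{cycles} provides a constant $C$ and classes $z_A \in H_{k(j-1)}(L^{Ck}X)$.

Fix $k$, and let $m$ and $U$ be as in Lemma \ref{modules}. There are classes $u_1, \ldots, u_{2k}$ in $H^j(X) = \operatorname{Hom}(H_j(X), \fp)$ which factor through $U$ and satisfy
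$$
\langle u_a, w^b v \rangle = \delta_{ab}, \qquad 1 \leq a, b \leq 2k .
$$
They are fixed by $\Gamma^{(m)}$. After multiplying $m$ by an integer that does not depend on $k$, we may assume that $\Gamma^{(m)}$ also acts trivially on the finite groups $H^i(X)$, $i < j$. Lemma \ref{descent}, with $Z = X$, now gives a subgroup $\Gamma_k' \subset \Gamma$ such that the classes $u_a$ are pulled back from $X/\Gamma_k'$, and such that $[\pi : \Gamma_k']$ is bounded by a polynomial in $k$.

For $A = \{a_1 < \cdots < a_k\}$ put $\tau_A = \tau u_{a_1} \cup \cdots \cup \tau u_{a_k}$. By (\ref{pairing}), $\langle \tau_A, z_{A'} \rangle$ is $1$ if $A = A'$ and $0$ otherwise. By the naturality of $\tau$, each $\tau_A$ is pulled back from $LX/\Gamma_k'$. So the images of the classes $z_A$ in $H_*(L^{Ck}X/\Gamma_k')$ are linearly independent, and (\ref{count}) gives
$$
2^k \leq \binom{2k}{k} \leq [\pi : \Gamma_k'] \cdot \nu(Ck) .
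$$
Thus $\nu(Ck)$ grows exponentially.

\med
\noindent {\bf Case 2.} \emph{$H_*(X;\fp)$ is finite dimensional for every prime $p$.}

By hypothesis $X$ is then not rationally elliptic. By Theorem \ref{hall}(3) we can choose a prime $p$ for which $H_*(X;\zp)$ is a free $\zp$-module. Its rank is $\dim H_*(X;\fp)$, which is finite.

There is therefore a finite, simply connected complex $K$ with a map $K \to X$ that is an isomorphism on $\zp$-homology. To construct it, start from a point, and use the $p$-local relative Hurewicz theorem to attach cells along a minimal generating set of the first nonzero relative homology group. Once the cells have dimension greater than $\dim X$, that group is free and is the only nonzero one, so the process stops.

The map $K \to X$ is an isomorphism on homotopy groups tensored with $\zp$. So $\pi_*(K) \otimes \bq$ is infinite dimensional, and a comparison of the free loop fibrations shows that $LK \to LX$ is an isomorphism on mod $p$ homology. Since $LK$ has finite type,
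\begin{equation}\label{betti}
\dim H_i(LX;\fp) = \dim H_i(LK;\fp) \geq \dim H_i(LK;\bq) .
\end{equation}
From now on coefficients are in $\fp$.

Next we bound lengths. Here we follow \cite{ppsum, ppzero} in transporting Gromov's estimate along a map from a compact, simply connected space. Let $P$ be the double of a smooth regular neighborhood of a simplicial model of $K$ in a Euclidean space of high dimension. It is a closed, simply connected manifold which has $K$ as a homotopy retract. So there is a smooth map $P \to X$ for which $H_*(LP) \to H_*(LX)$ is surjective. This map is Lipschitz, so Theorem \ref{known}(1) gives a constant $C$ such that
\begin{equation}\label{onto}
H_i(L^{Ck}X) \to H_i(LX) \quad \text{is surjective for } i \leq k .
\end{equation}

We also need to control the action of $\Gamma$ on $H^*(LX)$. We use the Eilenberg--Moore spectral sequence for $LX$, which is the spectral sequence of its cosimplicial model \cite{jones}. It is natural in $X$, and it converges to $H^*(LX)$ because $X$ is simply connected and $H^*(X)$ is finite dimensional. Its $E_2$ term is the Hochschild homology of $H^*(X)$. In particular the $s$-th column of $E_2$ is a subquotient of
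$$
H^*(X) \otimes \tilde H^*(X)^{\otimes s} ,
$$
with degrees lowered by $s$. Since $\tilde H^*(X)$ begins in degree at least $2$, only the columns with $0 \leq s \leq i$ contribute to $H^i(LX)$.

Let $n$ be the order of the group of linear automorphisms of $H^*(X)$. For $g \in \Gamma$, the element $g^n$ acts trivially on $E_2$, and so $(g^n - 1)^{i+1} = 0$ on $H^i(LX)$. Let $p^r$ be the least power of $p$ with $p^r \geq k+1$, and put $m = np^r \leq np(k+1)$. Then $\Gamma^{(m)}$ acts trivially on $H^i(LX)$ for all $i \leq k$.

Now choose $q \leq k$ for which $\dim H_q(LX)$ is largest, and apply Lemma \ref{descent} with $Z = LX$ and $S = H^q(LX)$. We obtain a subgroup $\Gamma_k'$, of index bounded by a polynomial in $k$, for which $H_q(LX) \to H_q(LX/\Gamma_k')$ is injective. By (\ref{onto}), the image of this map lies in the image of $H_q(L^{Ck}X/\Gamma_k')$. So (\ref{betti}) and (\ref{count}) give
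$$
\frac{1}{k+1} \sum_{i \leq k} \dim H_i(LK;\bq) \leq \dim H_q(LX) \leq [\pi : \Gamma_k'] \cdot \nu(Ck) .
$$
By Theorem \ref{known}(2), $\nu(Ck)$ grows exponentially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
If $\pi$ is virtually nilpotent, apply Theorem \ref{main}. Otherwise the number of conjugacy classes of $\pi$ containing an element of word length at most $k$ grows exponentially in $k$. This is proved in \cite{bc} for virtually solvable groups and in \cite{bclm} for linear groups. Each nontrivial such class is represented by a closed geodesic of length at most $Ck$, for a constant $C$. As in the proof of Lemma \ref{morse}, geodesics with the same image account for at most $2Ck/\ell$ of these classes.
\end{proof}

\section{Arbitrary fundamental groups: The proof of Theorem \ref{compact}}

In this section $M$ need not have any nontrivial finite covers. In their place we use the $\pi$-module structure of the homology of $L^TX$. The class $u$ will give a map from this homology to a free module, and we will bound from below the number of generators of any submodule that contains the image. In characteristic zero this is done with von Neumann dimension, in the manner of the $L^2$ Morse inequalities; we refer to \cite[Chapter 1]{luck} for its basic properties.

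\begin{proof}[Proof of Theorem \ref{compact}]
Write $hu = (h^{-1})^*u$ for $h \in \pi$, and put $c(g) = \langle u, gv \rangle$, so that $\langle hu, gv \rangle = c(h^{-1}g)$. Since $u$ has compact support, the support $Q$ of the function $c$ is finite, and it contains $1$.

The group $\pi$ is infinite, so its Cayley graph contains a geodesic ray. Let $g_1, g_2, \ldots$ be every $r$-th vertex of such a ray, with $r$ so large that the sets $g_i Q^{-1}Q$ are pairwise disjoint. The class $v$ is a suspension, and the distances $d(g_i x, g_{i+1}x)$ are bounded. So Lemma \ref{cycles} provides a constant $C$ and classes $z_A \in H_{k(j-1)}(L^{Ck}X)$.

Represent $u$ by a singular cocycle that vanishes on simplices disjoint from some compact set. The formula defining $\tau$ then produces a cocycle $\tau(hu)$ on $LX$ for each $h \in \pi$. For a singular simplex $\delta$ in $LX$ of dimension $k(j-1)$, put
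$$
\Theta(\delta) = \sum_{(h_1, \ldots, h_k) \in \pi^k} \big( \tau(h_1u) \cup \cdots \cup \tau(h_ku) \big)(\delta) \cdot (h_1, \ldots, h_k) .
$$
The loops in $\delta$ lie in a compact subset of $X$, so the sum is finite. Thus $\Theta$ is a $\pi$-equivariant cocycle with values in $\bff[\pi^k]$, where $\pi$ acts diagonally on $\pi^k$.

By Lemma \ref{morse}, the singular chains of $L^{Ck}X$ are equivariantly chain homotopy equivalent to a free $\bff\pi$-complex of total rank at most $\nu(Ck)$. Hence the elements
$$
w_A = \Theta(z_A) \in \bff[\pi^k]
$$
all lie in a submodule with at most $\nu(Ck)$ generators. By (\ref{pairing}), the coefficient of $(h_1, \ldots, h_k)$ in $w_A$ is
\begin{equation}\label{coefficient}
\sum_{s \in \Sigma_k} \sgn(s)^{j-1} \prod_{i=1}^k c\big( h_i^{-1} g_{a_{s(i)}} \big) .
\end{equation}
For the tuple $(g_{a_1}, \ldots, g_{a_k})$ only the identity permutation contributes, and the coefficient is $c(1)^k$. In particular $w_A \neq 0$.

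\med
Suppose first that $\bff = \bq$. Fix $A$, and suppose that the supports of $hw_A$ and $w_{A'}$ meet. By (\ref{coefficient}) there is a bijection $a \mapsto a'$ from $A$ to $A'$ with
$$
hg_a \in g_{a'}Q^{-1}Q \qquad \text{for all } a \in A .
$$
The condition for $a = a_1$ leaves at most $2k|Q|^2$ possibilities for $h$. Moreover $h$ determines $A'$, because the sets $g_iQ^{-1}Q$ are disjoint. So there are at most $2k|Q|^2$ such pairs $(h, A')$.

Let $n = \binom{2k}{k}$, and define an equivariant operator between complex Hilbert spaces
$$
W : \ell^2(\pi)^n \to \ell^2(\pi^k)
$$
by sending the basis vector indexed by $(h, A)$ to $hw_A/\|w_A\|$. The matrix of $W^*W$ is Hermitian, its diagonal entries are $1$, and all its entries have absolute value at most $1$. We have just seen that each row has at most $2k|Q|^2$ nonzero entries. Therefore $\|W^*W\| \leq 2k|Q|^2$, while the von Neumann trace of $W^*W$ is $n$. The trace of a positive operator is at most its norm times the dimension of the orthogonal complement of its kernel. So the closure of the image of $W$ has von Neumann dimension at least $n/(2k|Q|^2)$. On the other hand it lies in the closure of a $\bc\pi$-submodule of $\bc[\pi^k]$ with at most $\nu(Ck)$ generators, and that closure has dimension at most $\nu(Ck)$. We conclude that
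$$
\nu(Ck) \geq \frac{1}{2k|Q|^2} \binom{2k}{k} .
$$

Now suppose that $\bff = \fp$, so that $Q = \{1\}$. Then the support of $w_A$ consists of the $k!$ orderings of the set $\{g_a : a \in A\}$. For $k \geq 3$, let $\mathcal A$ be the family of those $A$ that contain $1$, $2$ and $2k$, but not $2k-1$. Suppose that $A, A' \in \mathcal A$, and that $h \in \pi$ carries $\{g_a : a \in A\}$ onto $\{g_a : a \in A'\}$. Left translation preserves the word metric, so $h$ induces an isometry $A \to A'$ of subsets of $\br$. This must be the restriction of the identity or of $a \mapsto 2k+1-a$. The second is impossible, since $2 \in A$ and $2k-1 \notin A'$. So $A = A'$ and $h = 1$.

Thus the tuples that occur in the elements $w_A$, $A \in \mathcal A$, lie in distinct $\pi$-orbits. These elements are therefore linearly independent in the space of coinvariants of $\bff[\pi^k]$. A submodule with at most $\nu(Ck)$ generators has image of dimension at most $\nu(Ck)$ in that space, so
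$$
\nu(Ck) \geq |\mathcal A| = \binom{2k-4}{k-3} .
$$
In both cases $\nu(Ck)$ grows exponentially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
We have $\pi = \pi_1(M_1) * \pi_1(M_2)$. If both factors are nontrivial and one has more than two elements, then $N(T)$ grows exponentially for every metric, by \cite[Theorem 1(b)]{rt}. In the remaining cases we may number the summands so that the universal cover $\tilde M_2$ is not a homotopy sphere, and so that either $\pi_1(M_2)$ is trivial or both factors have order two.

Then $X$ contains an open set $O$ diffeomorphic to the complement of one or two points in the closed manifold $\tilde M_2$. Let $j$ be the least positive integer with $H_j(\tilde M_2;\bz) \neq 0$, so that $2 \leq j < \dim M$, and choose a prime $p$ with $H_j(\tilde M_2;\fp) \neq 0$. By the Hurewicz theorem and general position, there is a map $S^j \to O$ which pairs nontrivially with a class in
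$$
H^j(\tilde M_2;\fp) = H^j_c(O;\fp) .
$$
Let $v \in H_j(X;\fp)$ be the class of this sphere, and let $u \in H^j_c(X;\fp)$ be the extension by zero of this cohomology class.

If $\pi_1(M_2)$ is trivial, the translates $gO$, $g \in \pi$, are pairwise disjoint, and Theorem \ref{compact} applies. If both factors have order two, then $\pi$ is infinite dihedral, and in particular virtually nilpotent. The set $O$ has infinitely many pairwise disjoint translates, and the corresponding translates of $u$ show that those of $v$ are linearly independent. So $H_j(X;\fp)$ is infinite dimensional, and Theorem \ref{main} applies.
\end{proof}

\end{document}
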